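\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\les}{\lesssim}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Reversed Strichartz estimates in two dimensions]{A short proof of the reversed Strichartz estimates for the wave equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05; 35B45, 35J10}
\keywords{wave equation, dimension two, reversed Strichartz estimates, weighted estimates, Wiener algebra}

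\begin{document}
\begin{abstract}
We give a short proof of Beceanu's theorem on time-integrated decay and reversed Strichartz estimates for the planar wave equation with a potential, when zero is a regular point of the spectrum. An explicit factor removes the logarithmic singularity of the free resolvent. One application of Wiener's theorem then controls the perturbed resolvent at all energies. All the estimates, endpoints included, follow from the resulting kernel bound, and several hold with smaller weights.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Results}
This paper concerns the equation
$$
f_{tt}+Hf=F,\qquad H=-\Delta+V,
$$
on $\R\times\R^2$, where $V=V(x)$ is real. Put $w(x)=1+\log_+|x|$. We assume that, for some $q_0\in(1,\infty]$,
\begin{equation}\label{hyp}
w^2V\in L^1,\qquad V\in L^{q_0}_{loc},\qquad \lim_{R\to\infty}R^{1-1/q_0}\|V\|_{L^{q_0}(R\le|x|\le 2R)}=0.
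\end{equation}
Summing over dyadic annuli shows that $V\in L^{q_0}$. Hence $H$ is self-adjoint and bounded below, with form domain $H^1_x$ and essential spectrum $[0,\infty)$.

Let $v=|V|^{1/2}$, let $U=\sgn V$ (with $U=1$ where $V=0$), and let $G_0$ have kernel $-\frac1{2\pi}\log|x-y|$. The following condition is the usual one \cite{JN,Sch,Bec}.

\begin{definition}
Suppose $V\ne0$, and let $Q$ be the orthogonal projection of $L^2$ onto $v^\perp$. Zero is a \emph{regular point} for $H$ if $Q(U+vG_0v)Q$ is invertible on $QL^2$.
\end{definition}

With $P_c$ the projection onto the continuous spectral subspace, write
$$
S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}P_c,\qquad C(t)=\cos(t\sqrt H)P_c,\qquad (S_+*F)(t)=\int_{-\infty}^tS(t-\tau)F(\tau)\dd\tau,
$$
and define $C_+*F$ in the same way. In mixed norms the time norm is always taken first. The Kato space $\K_1$ and the space $\K_1^*$ are recalled in Section \ref{notations}.

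\begin{theorem}\label{main}
Assume \eqref{hyp} and that zero is a regular point for $H$.

\smallskip\noindent{\rm(i)} The kernel of $S(t)$ satisfies
\begin{equation}\label{i1}
\int_1^\infty|S(t,x,y)|\dd t\les\min(w(x),w(y)),\qquad \int_0^1|S(t,x,y)|\dd t\les1+\log_-|x-y|.
\end{equation}
Consequently, for $1\le p\le\infty$,
\begin{equation}\label{i2}
\int_0^1|S(t)f|(x)\dd t\les\|f\|_{L^1\cap\K_1},\qquad \|S_+*F\|_{wL^\infty_xL^p_t}\les\|F\|_{(L^1\cap\K_1)_xL^p_t}.
\end{equation}

\noindent{\rm(ii)} For $1\le p\le\infty$,
$$
\int_0^\infty|C(t)f|(x)\dd t\les\|\nabla f\|_{L^1},\qquad \|C_+*F\|_{L^\infty_xL^p_t}\les\|\nabla F\|_{L^1_xL^p_t}.
$$

\noindent{\rm(iii)} Let $1\le q_1,q_2,r_1,r_2,\sigma,\tilde\sigma\le\infty$, with $\frac2{q_1}+\frac1{r_1}+2=\frac2{q_2}+\frac1{r_2}$ and $0<\frac1{r_2}-\frac1{r_1}\le\frac12$. Then
\begin{align*}
\|S_+*F\|_{L^{q_1,\sigma}_xL^{r_1,\tilde\sigma}_t}&\les\|F\|_{L^{q_2,\sigma}_xL^{r_2,\tilde\sigma}_t},\\
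\|C_+*F\|_{L^{q_1,\sigma}_xL^{r_1,\tilde\sigma}_t}&\les\|\nabla F\|_{L^{q_2,\sigma}_xL^{r_2,\tilde\sigma}_t}.
\end{align*}
In $x$, the source and target spaces are $(L^1,L^{q_1,\infty})$ if $q_2=1$ and $(L^{q_2,1},L^\infty)$ if $q_1=\infty$. In $t$, read $L^{1,\tilde\sigma}$ as $L^1$ and $L^{\infty,\tilde\sigma}$ as $L^\infty$; the spaces are $(L^1,L^{2,\infty})$ if $(r_2,r_1)=(1,2)$ and $(L^{2,1},L^\infty)$ if $(r_2,r_1)=(2,\infty)$.

\smallskip\noindent{\rm(iv)} One has
$$
\|S(t)f\|_{(w^{1/2}L^\infty+\K_1^*)_xL^\infty_t}\les\|f\|_{L^2},\qquad \|C(t)f\|_{(w^{1/2}L^\infty+\K_1^*)_xL^\infty_t}\les\|f\|_{H^1_x},
$$
together with the dual estimates
\begin{equation}\label{iv}
\Big\|\int_\R S(t)F(t)\dd t\Big\|_{L^2}+\Big\|\int_\R C(t)F(t)\dd t\Big\|_{H^{-1}_x}\les\|F\|_{(w^{-1/2}L^1\cap\K_1)_xL^1_t}.
\end{equation}

\noindent{\rm(v)} Let $8\le q<\infty$, $2\le r\le\infty$, $(q,r)\ne(8,\infty)$, and $s=1-\frac2q-\frac1r$. Read $L^{\infty,2}$ as $L^\infty$ and $L^{1,2}$ as $L^1$. Then
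$$
\|S(t)f\|_{L^{q,2}_xL^{r,2}_t}\les\||H|^{\frac{s-1}2}f\|_{L^2},\qquad \|C(t)f\|_{L^{q,2}_xL^{r,2}_t}\les\||H|^{\frac s2}f\|_{L^2},
$$
$$
\Big\||H|^{\frac{1-s}2}\int_\R S(t)F(t)\dd t\Big\|_{L^2}+\Big\|\int_\R C(t)F(t)\dd t\Big\|_{H^{-s}_x}\les\|F\|_{L^{q',2}_xL^{r',2}_t}.
$$
These estimates also hold for $V=0$, and in that case one may also take $q=\infty$, $2\le r<\infty$.

\smallskip\noindent{\rm(vi)} For $0\le s\le1$,
$$
\|f\|_{\dot H^s_x}\les\||H|^{\frac s2}f\|_{L^2}\les\|f\|_{H^s_x},\qquad \|f\|_{H^{-s}_x}\les\||H|^{-\frac s2}f\|_{L^2}\les\|f\|_{\dot H^{-s}_x}.
$$
\end{theorem}

As usual, these are a priori inequalities for test functions, and the operators are extended by their kernels or by continuity.

Theorem \ref{main} contains all of Theorem 1.1 of Beceanu \cite{Bec}, under the same hypotheses, and is somewhat stronger. In \cite{Bec} the first bound in \eqref{i1} is $w(x)w(y)$, and the norm of $F$ in \eqref{i2} carries the weight $w$. The global estimates in (ii) also carry that weight, (iv) has $w$ in place of $w^{1/2}$, and the homogeneous Sobolev comparisons in (vi) lose an $\epsilon$. We do not discuss the other results of \cite{Bec}, such as the $t^{-1/2}$ decay.

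\subsection{History of the problem}
Reversed Strichartz estimates for the three-dimensional wave equation with a potential are due to Beceanu and Goldberg \cite{BG2}, who later bounded the time integral of the sine kernel pointwise \cite{BG3}. Their tool is an operator-valued Wiener theorem \cite{Bec0,BG1}. The scalar Wiener theorem had been used in one dimension by Goldberg and Schlag \cite{GS1}.

In the plane the free resolvent has a rank-one logarithmic singularity at zero energy. It is commonly handled by the block inversion of Jensen and Nenciu \cite{JN}, as in the dispersive estimates of Schlag \cite{Sch} and Green \cite{Gr}. For other low energy expansions see \cite{CD}.

The closest work to ours is \cite{Bec}, which contains the only earlier proof of its Theorem 1.1 that we know. That proof inverts separately at high, medium and low energies. At low energy it uses the Feshbach formula and a series in inverse powers of the logarithm, whose terms are estimated by stationary phase. Part (iv) then needs a finer structure formula for the inverse, and part (v) needs oscillatory integral estimates for the kernel of $\cos(t\sqrt{-\Delta})(-\Delta)^{-s}$.

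We use none of these steps. We multiply the resolvent equation by $I-(1-b(\lambda))\Pi$, where $\Pi$ is a projection onto the constants and $b$ is an explicit function with $b(0)=0$. The result is a Hilbert--Schmidt equation with coefficients in the Wiener algebra, and its right side is bounded uniformly in the source point. It is solved for all energies at once by Cramer's rule. The uniformity allows a single lemma to transfer the free bounds behind (iii) and (v) to $H$, including the endpoints. Part (iv) follows by integrating (i) in time.

Several ingredients are borrowed. The Wiener algebra strategy, the subtraction of the $1/t$ tail from the free kernel, and the $TT^*$ argument for (iv) come from \cite{BG2,Bec}. The projection $\Pi$ corresponds to the one in \cite{JN}. Lemma \ref{wiener} is a variant of the Bochner--Phillips theorem \cite{BP}, proved by E.~Schmidt's reduction to finite rank. Lemma \ref{injective} follows Agmon's bootstrap, as do \cite{GS2,Bec}. The use of the spectral measure in (v) is Kato's smoothing argument \cite{Ka}; see \cite{SSWZ} for reversed estimates on manifolds. Apart from classical tools, we quote only the theorem on absence of positive eigenvalues that is also quoted in \cite{Bec}.

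\section{Preliminaries}
\subsection{Notations}\label{notations}
Implicit constants may depend on $V$ and on the exponents. Let $\log_\pm=\max(\pm\log,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $L^\infty_c$ for the bounded functions with compact support. For Lorentz spaces we use the inequalities of H\"older, Young and Hausdorff--Young, and real interpolation; see \cite{ON,BL}.

Set $\|f\|_{\K_1}=\sup_y\int|f(x)|\log_-|x-y|\dd x$. A function $f$ belongs to $\K_1^*$ if $|f(x)|\le\int\log_-|x-y|\dd\nu(y)$ a.e.\ for some finite positive measure $\nu$. Its norm is the infimum of $\nu(\R^2)$.

The Fourier transform in time is $\widehat f(\lambda)=\int e^{i\lambda t}f(t)\dd t$. Let
$$
\A_0=\{\widehat f:f\in L^1(\R)\},\qquad \A=\mathbb C\oplus\A_0,\qquad \|c+\widehat f\|=|c|+\|f\|_{L^1}.
$$
\emph{A norm without a subscript is this one.} It is invariant under dilations of $\lambda$. Wiener's theorem says that an element of the Banach algebra $\A$ is invertible if it has no zero on $\R\cup\{\infty\}$. We call $c+\widehat f$ \emph{causal} if $f(t)=0$ for $t<0$. It then extends continuously to $\im\lambda\ge0$, where it is bounded by its norm.

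Let $d\mu=|V|\dd x$, a finite measure, and let $X=L^2(\mu;\A_0)$. By \eqref{hyp} and H\"older's inequality there is $\epsilon_0\in(0,\frac12)$ such that
\begin{equation}\label{mu}
\sup_y\int\big(w(x)+|x-y|^{-\epsilon_0}\big)^2\dd\mu(x)<\infty .
\end{equation}

The L\"owner--Heinz inequality states that the form inequality $0\le A\le A'$ implies $A^s\le A'^s$ for $0\le s\le1$. Since $|H|\les1-\Delta$, it gives
\begin{equation}\label{easy}
\||H|^{s/2}f\|_{L^2}\les\|f\|_{H^s_x}\quad\text{and, by duality,}\quad\||H|^{s/2}f\|_{H^{-s}_x}\les\|f\|_{L^2}.
\end{equation}

\subsection{Basic properties}
The forward fundamental solution of the free wave equation is $K(t,x,y)=K_{|x-y|}(t)$, where
$$
K_\rho(t)=\frac{\one_{t>\rho}}{2\pi\sqrt{t^2-\rho^2}}=\rho^{-1}K_1(t/\rho).
$$
For $\im\lambda>0$, the resolvent $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ has kernel $R_0(x,y)=g_{|x-y|}$, where
$$
g_\rho(\lambda)=\widehat{K_\rho}(\lambda)=\tfrac i4H_0^{(1)}(\lambda\rho).
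$$
We often suppress $\lambda$, and we extend $R_0$ to real $\lambda\ne0$ by continuity. The standard Hankel asymptotics give, for $\im z\ge0$ and $z\ne0$,
\begin{equation}\label{hankel}
|g_1(z)|\les\min(1+\log_-|z|,\,|z|^{-1/2}),\qquad|g_1'(z)|\les|z|^{-1}+|z|^{-1/2}.
\end{equation}
By \eqref{mu} and dominated convergence, $R_0(\lambda)V$ is therefore a Hilbert--Schmidt operator on $L^2(\mu)$, continuous in $\lambda$ on $\{\im\lambda\ge0,\ \lambda\ne0\}$.

For the cosine we use the vector kernel $\Gamma(t,x,y)$ constructed in the Appendix. For $f\in C_c^\infty$ it satisfies
\begin{equation}\label{gamma}
-i\lambda R_0(\lambda)f=\int\widehat\Gamma(\lambda,\cdot,y)\cdot\nabla f(y)\dd y,\qquad|\Gamma(t,x,y)|=\frac1{|x-y|}\,\gamma\Big(\frac t{|x-y|}\Big),
\end{equation}
with $\gamma\in L^1\cap L^{2,\infty}$.

\begin{lemma}\label{free}
For $x\ne y$, the function $E(x,y)=g_{|x-y|}-g_{\langle y\rangle}$ is a causal element of $\A_0$. Its value at $\lambda=0$ is $\frac1{2\pi}\log\frac{\langle y\rangle}{|x-y|}$, and
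$$
\|E(x,y)\|\les w(x)+\log_-|x-y|,\qquad\int_1^\infty|K_{|x-y|}-K_{\langle y\rangle}|\dd t\les w(x).
$$
\end{lemma}
\begin{proof}
The function $K_\rho(t)-\one_{t>\rho}/(2\pi t)$ is integrable, and by scaling neither its $L^1$ norm nor its integral depends on $\rho$. It thus suffices to prove the assertions with $\one_{t>\rho}/(2\pi t)$ in place of $K_\rho$. They then follow from $\langle x\rangle^{-1}\les\max(1,|x-y|)/\langle y\rangle\les\langle x\rangle$.
\end{proof}

The next lemma provides a reciprocal for the logarithm. The uniformity in $\rho$ is its main point.

\begin{lemma}\label{log}
There is a causal $b\in\A$ with $1-b\in\A_0$, $b(0)=0$, and $b(\lambda)\ne0$ for $\lambda\ne0$, which has the following property. For $\rho\ge1$, the product $bg_\rho$ is a causal element of $\A_0$, its value at $0$ is $\frac1{2\pi}$, and
$$
\sup_{\rho\ge1}\|bg_\rho\|<\infty .
$$
\end{lemma}
\begin{proof}
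Let $a(\lambda)=(1-i\lambda)^{-1}$. For $\alpha>0$, $a^\alpha$ is the transform of a gamma probability density, so $\|a^\alpha\|=1$. For $0<\alpha\le1$ the binomial series reads $(1-a)^\alpha=1-\sum_{n\ge1}c_na^n$, with $c_n\ge0$ and $\sum c_n=1$. Hence $\|(1-a)^\alpha\|\le2$. Define
$$
\ell=-\log(1-a)=\sum_{n\ge1}\frac{a^n}n,\qquad b=\int_0^1(1-a)^\alpha\dd\alpha=\frac a\ell .
$$
The first assertions about $b$ are clear from these formulas.

The function $\ell$ is the transform of $\one_{t>0}(1-e^{-t})/t$. As in Lemma \ref{free}, it follows that $2\pi g_\rho=\ell+e_\rho$, where $e_\rho\in\A_0$ is causal and $\|e_\rho\|\les1+\log\rho$. Thus $2\pi bg_\rho=a+be_\rho$ is a causal element of $\A_0$, equal to $1$ at $\lambda=0$.

To remove the growth in $\rho$, put $a_\rho(\lambda)=a(\rho\lambda)$ and write
\begin{equation}\label{split}
2\pi bg_\rho=2\pi b\,(1-a_\rho)g_\rho+a_\rho a+(a_\rho b)\,e_\rho .
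\end{equation}
Here $2\pi(1-a_\rho)g_\rho$ is a dilate of $(1-a)(\ell+e_1)$. This function lies in $\A_0$, because $(1-a)\ell=a-\sum_{n\ge2}\frac{a^n}{n(n-1)}$. So the first two terms in \eqref{split} have bounded norms. For the third, $1-a=-i\lambda a$ and $1-a_\rho=-i\rho\lambda a_\rho$ give
$$
a_\rho(1-a)^\alpha=\rho^{-\alpha}(1-a_\rho)^\alpha\,a_\rho^{1-\alpha}\,a^\alpha .
$$
Therefore $\|a_\rho b\|\le2\int_0^1\rho^{-\alpha}\dd\alpha\les(1+\log\rho)^{-1}$, which compensates for $\|e_\rho\|$.
\end{proof}

A kernel $T\in L^2(\mu\times\mu;\A_0)$ acts on $X$ by $Tu(x)=\int T(x,z)u(z)\dd\mu(z)$. By Cauchy--Schwarz, the operator norm is at most the norm of the kernel. Evaluating at $\lambda$ gives a Hilbert--Schmidt operator $T(\lambda)$ on $L^2(\mu)$.

\begin{lemma}\label{wiener}
If $I+T(\lambda)$ is injective on $L^2(\mu)$ for every $\lambda\in\R$, then $I+T$ is invertible on $X$.
\end{lemma}
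\begin{proof}
Simple functions are dense in $L^2(\mu;X)$. We can therefore write
$$
T(x,z)=T_0(x,z)+\sum_{k=1}^n\phi_k(x)\psi_k(z),
$$
with $\phi_k\in X$, $\psi_k\in L^2(\mu)$, and $T_0$ of norm less than $1$. The Neumann series inverts $I+T_0$ on $X$, and likewise $I+T_0(\lambda)$ on $L^2(\mu)$. Let a tilde denote application of $(I+T_0)^{-1}$. The equation $(I+T)u=f$ is equivalent to
$$
u=\tilde f-\sum_kc_k\tilde\phi_k,\qquad\sum_kM_{jk}c_k=\int\psi_j\tilde f\dd\mu,\qquad M_{jk}=\delta_{jk}+\int\psi_j\tilde\phi_k\dd\mu,
$$
where $c_k=\int\psi_ku\dd\mu$. The same equivalence holds at each fixed $\lambda$. Since $I+T(\lambda)$ is injective, the matrix $M(\lambda)$ is nonsingular. Also $M(\infty)=I$. By Wiener's theorem $1/\det M\in\A$, and by Cramer's rule $M^{-1}$ has entries in $\A$.
\end{proof}

Finally, we state the result that we quote on positive eigenvalues.

\begin{theorem}[Ionescu--Jerison {\cite[Theorem 2.1]{IJ}}; see also \cite{KT}]\label{ij}
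Let $V$ satisfy \eqref{hyp}, and let $u\in H^1_{loc}(\R^2)$ solve $(-\Delta+V)u=\lambda^2u$, where $\lambda^2>0$. If $\langle x\rangle^{\delta-1/2}u\in L^2$ for some $\delta>0$, then $u=0$.
\end{theorem}

\section{Proof of the main statement}
We want to solve $(I+R_0V)R_V=R_0$. Let $\Pi u=\mu(\R^2)^{-1}\int u\dd\mu$, regarded as a constant function, and multiply the equation by
$$
D(\lambda)=I-(1-b(\lambda))\Pi .
$$
This operator multiplies constants by $b$ and fixes the kernel of $\Pi$, so it is invertible on $L^2(\mu)$ for $\lambda\ne0$. Since $R_0(x,y)=E(x,y)+g_{\langle y\rangle}$, the kernel of $B=DR_0$ is
\begin{equation}\label{B}
B(x,y)=E(x,y)+\beta(y),\qquad\beta(y)=bg_{\langle y\rangle}-(1-b)\Pi E(\cdot,y).
\end{equation}
Lemmas \ref{free} and \ref{log} and \eqref{mu} show that $B(x,y)\in\A_0$ and
\begin{equation}\label{Bbound}
\|\beta(y)\|\les1,\qquad\|B(x,y)\|\les w(x)+\log_-|x-y|,\qquad\sup_y\|B(\cdot,y)\|_X<\infty .
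\end{equation}
For $\lambda\ne0$ we have
\begin{equation}\label{T}
D(I+R_0V)=I+T,\qquad T=BV-(1-b)\Pi .
\end{equation}
The kernel of $T$ with respect to $\mu$ is $B(x,z)U(z)-(1-b)/\mu(\R^2)$. It is causal, and by \eqref{Bbound} it lies in $L^2(\mu\times\mu;\A_0)$. In particular $T(0)$ is defined.

\begin{lemma}\label{injective}
The operator $I+T(\lambda)$ is injective on $L^2(\mu)$ for every $\lambda\in\R$.
\end{lemma}
\begin{proof}
Suppose $(I+T(\lambda))u=0$. At $\lambda=0$, formula \eqref{B} gives $B(0)=\frac1{2\pi}+(I-\Pi)G_0$ as kernels, so the equation is
$$
(I-\Pi)(u+G_0Vu)+\frac1{2\pi}\int Vu\dd x=0 .
$$
Applying $\Pi$, we get $\int Vu\dd x=0$. Hence $u+G_0Vu$ equals a constant $c$, $\mu$-a.e. The function $\phi=Uvu\in L^2$ is then orthogonal to $v$, and $(U+vG_0v)\phi=cv$. Since zero is regular, $\phi=0$, that is, $u=0$ in $L^2(\mu)$.

Now let $\lambda\ne0$, so that $u=-R_0(\lambda)\phi$ with $\phi=Vu$. By Cauchy--Schwarz, \eqref{mu} and \eqref{hankel}, this formula extends $u$ to a bounded function on $\R^2$. Thus $\phi\in L^1\cap L^{q_0}$ and $(-\Delta+V)u=\lambda^2u$. Elliptic regularity gives $u\in H^1_{loc}$.

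For $0<\epsilon\le1$ put $u_\epsilon=-R_0(\lambda+i\epsilon)\phi$. In the rest of this proof constants depend on $\lambda$ and $u$. By \eqref{hankel},
$$
|g_\rho(\lambda+i\epsilon)-g_\rho(\lambda)|\les\min\big(\epsilon(1+\rho^{1/2}),\,\rho^{-1/2}\big)\les\epsilon^{1/2},
$$
so $\|u_\epsilon-u\|_{L^\infty}\les\epsilon^{1/2}$. As $\langle u,\phi\rangle=\int V|u|^2$ is real, Plancherel's theorem yields
$$
2|\lambda|\epsilon\,\|u_\epsilon\|_{L^2}^2=|\im\langle u_\epsilon,\phi\rangle|=|\im\langle u_\epsilon-u,\phi\rangle|\les\epsilon^{1/2}.
$$
Hence $\|u\|_{L^2(|x|<R)}\les\epsilon^{-1/4}+R\epsilon^{1/2}$. For $R\ge1$, the choice $\epsilon=R^{-4/3}$ makes this $O(R^{1/3})$. So $\langle x\rangle^{-2/5}u\in L^2$, and Theorem \ref{ij} gives $u=0$.
\end{proof}

By the Fredholm alternative, $I+T(\lambda)$ is invertible for all real $\lambda$, and $I+R_0(\lambda)V$ is invertible for real $\lambda\ne0$. We come to the central estimate.

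\begin{proposition}\label{key}
There is a symmetric kernel $R_V(x,y)\in\A_0$, defined for $x\ne y$, such that for real $\lambda\ne0$
\begin{equation}\label{res}
R_V=R_0-R_0VR_V=R_0-R_VVR_0,
\end{equation}
and
\begin{equation}\label{keybound}
\sup_y\int\|R_V(z,y)\|^2\dd\mu(z)<\infty,\qquad\|R_V(x,y)-E(x,y)\|\les w(x).
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas \ref{wiener} and \ref{injective} and \eqref{Bbound}, the functions $u_y=(I+T)^{-1}B(\cdot,y)$ form a bounded family in $X$, measurable in $y$. Use their equation to define them at every $x\ne y$:
$$
R_V(x,y)=B(x,y)+(1-b)\Pi u_y-\int B(x,z)V(z)u_y(z)\dd z .
$$
Then $R_V(\cdot,y)=u_y$ $\mu$-a.e., which gives the first bound in \eqref{keybound}. By \eqref{Bbound}, \eqref{mu} and Cauchy--Schwarz, the integral converges in $\A_0$ and has norm $\les w(x)$. Together with \eqref{B}, this gives the second bound.

Fix $\lambda\ne0$ and let $h=R_0(\cdot,y)-R_0Vu_y$. Cancelling $D$ in the equation for $u_y$ shows that $h=u_y$ $\mu$-a.e. The definition of $R_V$ then reads
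$$
R_V(x,y)=h(x)-(1-b)\Pi(h-u_y)=h(x).
$$
This is the first identity in \eqref{res}. Substituting $R_0(x,\cdot)=u_x+R_0Vu_x$ into it, we find
$$
R_V(x,y)=R_0(x,y)-\int(u_x+R_0Vu_x)\,Vu_y\dd z .
$$
The right side is symmetric in $x$ and $y$. The second identity in \eqref{res} is the transpose of the first.
\end{proof}

Write $R_V(x,y)=\widehat{K_V}(\cdot,x,y)$ with $K_V(\cdot,x,y)\in L^1$. By uniqueness in \eqref{res}, $R_V(-\lambda)=\overline{R_V(\lambda)}$, so $K_V$ is real. Let $*$ denote convolution in time combined with composition of kernels in space, and define
$$
\Gamma_V=\Gamma-K_V*V\Gamma .
$$
By \eqref{gamma} and \eqref{keybound},
\begin{equation}\label{gammaV}
\sup_{x,y}\|\Gamma_V(\cdot,x,y)\|_{L^1}<\infty .
\end{equation}
For both pairs $(N_0,N)=(K,K_V)$ and $(N_0,N)=(\Gamma,\Gamma_V)$ we have
\begin{equation}\label{duhamel}
N=N_0-K_V*VN_0=N_0-K*VN .
\end{equation}
Indeed, the transforms agree for $\lambda\ne0$ by \eqref{res}. This suffices because all the terms lie in $L^1_t+L^{p_0}_t$, where $1/p_0=1-\epsilon_0$. To see this, use $\|K_\rho\|_{L^{p_0}}=c\rho^{-\epsilon_0}$, \eqref{mu}, \eqref{keybound} and \eqref{gammaV}.

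\begin{lemma}\label{stone}
For $f,h\in L^\infty_c$ and bounded Borel $\varphi$,
\begin{equation}\label{spectral}
\langle\varphi(\sqrt H)P_cf,h\rangle=\frac2\pi\int_0^\infty\varphi(\lambda)\,\langle\im R_V(\lambda)f,h\rangle\,\lambda\dd\lambda,
\end{equation}
where $\im R_V$ is the imaginary part of the kernel. Moreover, for a.e.\ $t$ and $f\in C_c^\infty$,
\begin{equation}\label{kernels}
\begin{aligned}
S(t,x,y)&=K_V(t,x,y)-K_V(-t,x,y),\\
C(t)f(x)&=\int\big(\Gamma_V(t,x,y)+\Gamma_V(-t,x,y)\big)\cdot\nabla f(y)\dd y .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let $\im\lambda>0$, with $\lambda$ close to a nonzero real number. Then $I+R_0V$ is invertible on $L^2(\mu)$, by continuity. The function $u=(H-\lambda^2)^{-1}f$ lies in $H^1_x\subset L^2(\mu)$ and solves $u+R_0Vu=R_0f$. Thus
$$
u=R_0f-R_0V(I+R_0V)^{-1}R_0f .
$$
It follows that $\langle u,h\rangle$ extends continuously to $\R\setminus\{0\}$, and by \eqref{res} its boundary value is $\langle R_V(\lambda)f,h\rangle$. So the spectrum in $(0,\infty)$ is absolutely continuous. The negative spectrum is discrete, so $P_c=\one_{(0,\infty)}(H)$. Now \eqref{spectral} is Stone's formula.

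We have $\im R_V(\lambda)=\int_0^\infty\sin(\lambda t)(K_V(t)-K_V(-t))\dd t$. The formula for $S$ follows from \eqref{spectral} by inversion of the sine transform. Next, \eqref{res} and \eqref{gamma} give
$$
-i\lambda R_Vf=(I-R_VV)\,\widehat\Gamma\cdot\nabla f=\widehat{\Gamma_V}\cdot\nabla f .
$$
That is, $\partial_tK_Vf=\Gamma_V\cdot\nabla f$ as distributions. Since $C=\partial_tS$, the formula for $C$ follows.
\end{proof}

\begin{remark}
The kernel $K_V$ need not vanish for $t<0$. An eigenvalue $-\kappa^2$ with projection $P$ contributes $-e^{-\kappa|t|}P/(2\kappa)$ to it. This term is even and drops out of \eqref{kernels}, as in \cite{BG3}.
\end{remark}

The next lemma transfers bounds from the free kernels to the perturbed ones.

\begin{lemma}\label{transfer}
Let $(N_0,N)$ be either pair in \eqref{duhamel}, and let $0<\theta\le\frac12$. Let $\|\cdot\|_Y$ be a norm on functions of $t$ that obeys Minkowski's integral inequality and $\|f_1*f_2\|_Y\le\|f_1\|_{L^1}\|f_2\|_Y$. Assume that
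$$
\|K(\cdot,x,y)\|_Y+\|N_0(\cdot,x,y)\|_Y\les|x-y|^{-\theta}.
$$
Then the operator with kernel $k(x,y)=\|N(\cdot,x,y)\|_Y$ is bounded from $L^{q_2,\sigma}$ to $L^{q_1,\sigma}$ whenever $\frac1{q_2}-\frac1{q_1}=1-\frac\theta2$, with the endpoint conventions of Theorem \ref{main}(iii).
\end{lemma}
\begin{proof}
The two identities in \eqref{duhamel} give
\begin{align*}
k(x,y)&\les|x-y|^{-\theta}+\int\|K_V(\cdot,x,z)\|_{L^1}\,|z-y|^{-\theta}\dd\mu(z),\\
k(x,y)&\les|x-y|^{-\theta}+\int|x-z|^{-\theta}\,\|N(\cdot,z,y)\|_{L^1}\dd\mu(z).
\end{align*}
By \eqref{keybound}, symmetry and \eqref{gammaV}, each right side integrates translates of $|\cdot|^{-\theta}$ against a measure of bounded mass. Since $L^{2/\theta,\infty}$ is normable and contains $|\cdot|^{-\theta}$,
$$
\sup_x\|k(x,\cdot)\|_{L^{2/\theta,\infty}}+\sup_y\|k(\cdot,y)\|_{L^{2/\theta,\infty}}<\infty .
$$
The first bound gives $L^{(2/\theta)',1}\to L^\infty$ and the second gives $L^1\to L^{2/\theta,\infty}$. These are the two endpoints, and real interpolation gives the other cases.
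\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Parts (i) and (ii).} By \eqref{keybound} and Lemma \ref{free}, $\int_{|t|>1}|K_V(t,x,y)|\dd t\les w(x)$. By symmetry the same holds with $w(y)$. For short times, \eqref{duhamel}, Cauchy--Schwarz, \eqref{mu} and \eqref{keybound} give
$$
\|(K_V-K)(\cdot,x,y)\|_{L^{p_0}}\les\int\|R_V(x,z)\|\,|z-y|^{-\epsilon_0}\dd\mu(z)\les1,
$$
while $\int_0^1K_\rho\dd t\les1+\log_-\rho$. In view of \eqref{kernels}, this proves \eqref{i1}. Young's inequality in $t$ then gives \eqref{i2}. Part (ii) follows in the same way from \eqref{gammaV} and \eqref{kernels}.

\medskip\noindent\emph{Part (iii).} Let $\theta=\frac1{r_2}-\frac1{r_1}$ and $\frac1p=1-\theta$. The scaling condition becomes $\frac1{q_2}-\frac1{q_1}=1-\frac\theta2$. Take $Y=L^{p,1}$ if $\theta<\frac12$, and $Y=L^{2,\infty}$ if $\theta=\frac12$. Both $K_1$ and $\gamma$ belong to $L^{1,\infty}\cap L^{2,\infty}\subset Y$. By scaling, Lemma \ref{transfer} applies to both pairs. Furthermore,
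$$
\|f_1*f_2\|_{L^{r_1,\tilde\sigma}}\les\|f_1\|_Y\|f_2\|_{L^{r_2,\tilde\sigma}}
$$
with the stated conventions. This is O'Neil's inequality if $1<r_2<r_1<\infty$, Minkowski's if $r_2=1$, and H\"older's if $r_1=\infty$. By \eqref{kernels},
$$
\|(S_+*F)(\cdot,x)\|_{L^{r_1,\tilde\sigma}}\les\int\|K_V(\cdot,x,y)\|_Y\,\|F(\cdot,y)\|_{L^{r_2,\tilde\sigma}}\dd y .
$$
The same holds for $C_+*F$, with $\Gamma_V$ and $\nabla F$ on the right. Lemma \ref{transfer} finishes the proof.

\medskip\noindent\emph{Part (iv).} By (i),
$$
\int_0^\infty|S(t,x,y)|\dd t\les k_0(x,y):=w(x)^{1/2}w(y)^{1/2}+\log_-|x-y| .
$$
Let $f,h\in L^\infty_c$. Sending $\epsilon\to0$ in $\int_0^\infty e^{-\epsilon t}S(t)\dd t=(H+\epsilon^2)^{-1}P_c$, we obtain
$$
\||H|^{-1/2}P_cf\|_{L^2}^2=\int_0^\infty\langle S(t)f,f\rangle\dd t<\infty .
$$
Polarize and subtract $\int_0^{|t|}S(\tau)\dd\tau=(P_c-C(t))|H|^{-1}$. For every $t$, this gives
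\begin{equation}\label{cosH}
\begin{aligned}
\big|\langle C(t)|H|^{-1/2}P_cf,|H|^{-1/2}P_ch\rangle\big|&=\Big|\int_{|t|}^\infty\langle S(\tau)f,h\rangle\dd\tau\Big|\\
&\les\iint k_0(x,y)|f(y)||h(x)|\dd x\dd y .
\end{aligned}
\end{equation}
Let $F\in L^\infty_c(\R^3)$ and $\phi(x)=\|F(\cdot,x)\|_{L^1}$. The addition formula for the cosine and \eqref{cosH} give
\begin{align*}
&\Big\|\int S(t)F(t)\dd t\Big\|_{L^2}^2+\Big\|\int C(t)|H|^{-1/2}P_cF(t)\dd t\Big\|_{L^2}^2\\
&\qquad=\iint\big\langle C(t-\tau)|H|^{-1/2}P_cF(\tau),|H|^{-1/2}P_cF(t)\big\rangle\dd t\dd\tau\\
&\qquad\les\iint k_0(x,y)\phi(x)\phi(y)\dd x\dd y\le\|w^{1/2}\phi\|_{L^1}^2+\|\phi\|_{L^1}\|\phi\|_{\K_1}.
\end{align*}
Together with \eqref{easy}, this proves \eqref{iv}.

Now let $u=S(t)f$ with $\|f\|_{L^2}\le1$, or $u=C(t)f$ with $\|f\|_{H^1_x}\le1$, and put $m(x)=\|u(\cdot,x)\|_{L^\infty}$. Pairing $u$ with $F$ and using \eqref{iv}, we get
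\begin{equation}\label{tested}
\int m\phi\dd x\le c_0\big(\|w^{1/2}\phi\|_{L^1}+\|\phi\|_{\K_1}\big)\qquad\text{for }0\le\phi\in L^\infty_c .
\end{equation}
To put this in pointwise form, let $Z$ be the set of real $h\in L^1_{loc}$ such that
$$
h(x)\le c_0w(x)^{1/2}+\int\log_-|x-y|\dd\nu(y)\quad\text{a.e.}
$$
for some positive measure $\nu$ of mass at most $c_0$. The set $Z$ is convex. It is also closed, because these measures form a weak-$*$ compact set, and the convolution of $\log_-|\cdot|$ with a function in $L^\infty_c$ is continuous and compactly supported. If $m\notin Z$, the Hahn--Banach theorem gives $\phi\in L^\infty_c$ with $\int m\phi>\sup_{h\in Z}\int h\phi$. Finiteness of the supremum forces $\phi\ge0$, and the supremum is then the right side of \eqref{tested}. This is a contradiction. So $m\in Z$, which is the claim.

\medskip\noindent\emph{Part (v).} Let $\theta=4/q\in(0,\frac12]$, so that $1-2s=\theta+\frac2r-1$. Let $F$ be a finite sum of products $\chi(t)f(x)$ with $\chi,f\in L^\infty_c$. Such sums are dense in $L^{q',2}_xL^{r',2}_t$. Put $\phi(x)=\|F(\cdot,x)\|_{L^{r',2}}$. By \eqref{spectral},
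\begin{equation}\label{TT}
\begin{aligned}
&\Big\|\int e^{it\sqrt H}|H|^{-s/2}P_cF(t)\dd t\Big\|_{L^2}^2\\
&\qquad\le\frac2\pi\iint\!\int_0^\infty\lambda^{\theta+\frac2r-1}|\im R_V(\lambda,x,y)|\,|\widehat F(\lambda,x)|\,|\widehat F(\lambda,y)|\dd\lambda\dd x\dd y .
\end{aligned}
\end{equation}
If $r<\infty$, take $\|f\|_Y=\sup_{\lambda\ne0}|\lambda|^\theta|\widehat f(\lambda)|$. The H\"older and Hausdorff--Young inequalities give
$$
\big\||\lambda|^{\frac1r-\frac12}\widehat F(\cdot,x)\big\|_{L^2}\les\|\widehat F(\cdot,x)\|_{L^{r,2}}\les\phi(x).
$$
If $r=\infty$, then $\theta<\frac12$. In this case take $\|f\|_Y=\int|\lambda|^{\theta-1}|\widehat f(\lambda)|\dd\lambda$ and use $|\widehat F(\lambda,x)|\le\phi(x)$.

In both cases \eqref{TT} is $\les\iint k(x,y)\phi(x)\phi(y)\dd x\dd y$, where $k(x,y)=\|K_V(\cdot,x,y)\|_Y$. In both cases \eqref{hankel} and scaling give $\|K_\rho\|_Y=c\rho^{-\theta}$ with $c<\infty$. Since $\frac1{q'}-\frac1q=1-\frac\theta2$, Lemma \ref{transfer} bounds \eqref{TT} by a multiple of $\|\phi\|_{L^{q',2}}^2$. Applying this also to $F(-t)$, we obtain
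$$
\Big\|\int e^{\pm it\sqrt H}|H|^{-s/2}P_cF(t)\dd t\Big\|_{L^2}\les\|F\|_{L^{q',2}_xL^{r',2}_t}.
$$
This inequality, its dual and \eqref{easy} give all the estimates in (v).

For $V=0$ the same argument applies, with $R_V=R_0$ and $k=c|x-y|^{-\theta}$. For $V=0$, $q=\infty$ and $2\le r<\infty$, take $\theta=0$ in \eqref{TT}. Since $|\im R_0|=\frac14|J_0(\lambda|x-y|)|\le\frac14$, the right side is $\les\|\phi\|_{L^1}^2$.

\medskip\noindent\emph{Part (vi).} By \eqref{easy}, the L\"owner--Heinz inequality and duality, it is enough to prove $\|\nabla f\|_{L^2}\les\||H|^{1/2}f\|_{L^2}$ for $f\in H^1_x$. Since $\|\nabla f\|_{L^2}^2\le\langle Hf,f\rangle+\|vf\|_{L^2}^2$, this reduces to
\begin{equation}\label{hardy}
\|vf\|_{L^2}\les\||H|^{1/2}f\|_{L^2}.
\end{equation}
By \eqref{mu}, $k_0\in L^2(\mu\times\mu)$. So \eqref{cosH} at $t=0$ shows that $|H|^{-1/2}P_cv$ is bounded on $L^2$. Taking adjoints gives \eqref{hardy} for $P_cf$.

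For $f_p=(I-P_c)f$, the form bound gives $\|vf_p\|_{L^2}\les\||H|^{1/2}f_p\|_{L^2}+\|f_p\|_{L^2}$. It therefore remains to exclude eigenvalues in some interval $(-\kappa_0^2,0]$. As $T$ is causal, it is continuous in the closed upper half-plane, and \eqref{T} holds there. Since $I+T(0)$ is invertible, the operators $(I+T(i\kappa))^{-1}$ are uniformly bounded for $0\le\kappa\le\kappa_0$, with some $\kappa_0>0$. Suppose $H\psi=-\kappa_1^2\psi$, where $0\le\kappa_1<\kappa_0$. For $\kappa_1<\kappa<\kappa_0$,
$$
(I+T(i\kappa))\psi=(\kappa^2-\kappa_1^2)\,D(i\kappa)R_0(i\kappa)\psi .
$$
Because $\|R_0(i\kappa)\psi\|_{L^\infty}\les\kappa^{-1}\|\psi\|_{L^2}$, the right side tends to zero in $L^2(\mu)$ as $\kappa\downarrow\kappa_1$. Hence $V\psi=0$. Then $-\Delta\psi=-\kappa_1^2\psi$ with $\psi\in L^2$, so $\psi=0$.
\end{proof}

\appendix
\section{The free cosine propagator}
We prove \eqref{gamma}, which is equivalent to the formula in \cite[Appendix B]{Bec}. The vector field
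$$
\Phi(t,x)=\one_{t>0}\,\frac x{2\pi|x|^2}\Big(t-(t^2-|x|^2)_+^{1/2}\Big)
$$
satisfies $\dv_x\Phi=K_{|x|}(t)$. Hence $K(t)f=\int\Phi(t,\cdot-y)\cdot\nabla f(y)\dd y$ for $f\in C_c^\infty$. Also, $\Phi$ is locally absolutely continuous in $t$, with
$$
\partial_t\Phi(t,x)=\frac x{2\pi|x|^2}\Big(\one_{t>0}-\one_{t>|x|}\frac t{\sqrt{t^2-|x|^2}}\Big).
$$
Set $\Gamma(t,x,y)=\partial_t\Phi(t,x-y)$. The second formula in \eqref{gamma} holds with
$$
\gamma(t)=\frac1{2\pi}\big|\one_{t>0}-\one_{t>1}\,t(t^2-1)^{-1/2}\big| .
$$
This function is constant on $(0,1)$, is $O((t-1)^{-1/2})$ on $(1,2)$, and is $O(t^{-2})$ for $t\ge2$. So $\gamma\in L^1\cap L^{2,\infty}$. The first formula in \eqref{gamma} is the transform of $\partial_tKf=\Gamma\cdot\nabla f$ when $\im\lambda>0$, and it extends to real $\lambda\ne0$ by continuity.

\end{document}
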